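\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gf}{\mathfrak G}
\newcommand{\Kf}{\mathfrak K}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\title{Pipe dreams for Schubert classes of finite and affine types}
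\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Smirnov and A.~Tutubalina wrote the double Schubert polynomials of types $B$, $C$ and $D$ as sums over pipe dreams. We extend their theorem in two ways. By adding one new kind of block to their diagrams, we obtain all Schubert classes in the equivariant connective $K$-theory of the six classical families of affine flag varieties other than $A_n^{(1)}$, including the twisted ones. We then give a second pipe dream formula, which holds in every finite and affine type, including the exceptional ones, and is also equivariant for loop rotation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Schubert polynomials and pipe dreams}
The monomials of a Schubert polynomial of type $A$ are indexed by pipe dreams \cite{BB,FK1}. For the symplectic and orthogonal groups, Schubert polynomials were constructed by S.~Billey and M.~Haiman \cite{BH}, and their double versions by T.~Ikeda, L.~Mihalcea and H.~Naruse \cite{IMN}. The main theorem of Smirnov and Tutubalina \cite[Sec.~3]{ST} expresses these as sums over fillings of a base made of two staircases with a sequence of \emph{$\Gamma$-blocks} between them. An.~Kirillov and Naruse \cite{KN} had given a coarser model, which also covers $K$-theory. All these constructions concern finite Weyl groups of classical type.

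\subsection{The case of affine flag varieties}
In type $A_n^{(1)}$, the Schubert classes of the affine Grassmannian are generating functions of cyclic factorizations, in cohomology \cite{Lam} and in $K$-theory \cite{LSSK}; see \cite{SXZ} for related periodic pipe dreams. T.~Lam, A.~Schilling and M.~Shimozono \cite{LSSC} and S.~Pon \cite{Pon} proved such formulas for the non-equivariant cohomology in types $C_n^{(1)}$ and $B_n^{(1)}$. For $D_n^{(1)}$, Pon proposed an approximate model. The recent papers \cite{IIS,BIS} treat the dual side, namely equivariant homology and $K$-homology of these Grassmannians.

Two results hold in general type. Lam, S.\,J.~Lee and Shimozono \cite{LLS} decomposed an affine Schubert class into classes on the affine Grassmannian and on the finite flag variety. M.~Kashiwara and Shimozono \cite{KS} proved that, once loop rotation is included and suitable denominators are allowed, each affine Schubert class is represented by a unique polynomial. Their proof rests on the vanishing of a cohomology group of the Weyl group and does not give a closed formula.

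\subsection{Our results}
Our first result, Theorem~\ref{thm:classical}, extends the formula of \cite{ST} to the affine flag varieties of types
\[
B_n^{(1)},\quad C_n^{(1)},\quad D_n^{(1)},\quad A_{2n-1}^{(2)},\quad A_{2n}^{(2)},\quad D_{n+1}^{(2)}.
\]
It holds in connective $K$-theory, which has a parameter $\beta$, and it is equivariant for the torus of the finite group. We place $l$ new blocks, called \emph{O-blocks}, on top of the base. The sum over all fillings of shape $w$ is symmetric in the variables attached to the new blocks, and it represents the Schubert class of $w$. For $l=0$ and $\beta=0$ this is the theorem of \cite{ST}, and for $l=0$ it gives the classes treated in \cite{KN}. Theorem~\ref{thm:indep} shows that the model remains exact when the torus is forgotten, in particular in type $D_n^{(1)}$.

Our second result, Theorem~\ref{thm:all}, removes the restriction on the type and includes loop rotation. For every affine Weyl group and every element $w$, the unique representative of the Schubert class is
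\[
\sum_{D}\wt(D)\binom{m_1}{k_1(D)}\cdots\binom{m_n}{k_n(D)} .
\]
Here $D$ runs over \emph{packed pipe dreams} of shape $w$, and the $m_i$ are the coordinates of $(z-t)/\delta$, where $z$ and $t$ are the two sets of variables and $\delta$ is the null root. In cohomology the sum is finite and each nonzero weight is a product of positive roots, so there is no cancellation. In particular we obtain pipe dream formulas for double Schubert polynomials of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ (Corollary~\ref{cor:finite}).

Both proofs start from the subword formula for restrictions to fixed points (Theorem~\ref{thm:subword}) and use generating functions in the Hecke algebra, as in \cite{FK1,FK2,KN}. The O-block is modelled on the Pieri factors of \cite{LSSC,Pon} and on Sklyanin's double-row transfer matrix \cite{Sk}. Studying such an object through its restrictions to translations follows \cite{HL,LLS}, and the division of our base into an affine and a finite part reflects the decomposition of \cite{LLS}.

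\subsection{Related questions}
Neither formula contains the other. The first does not see loop rotation. The terms of the second have poles at $\delta=0$, and in $K$-theory it is a power series in $\beta$. We do not know a positive formula for our six families that includes loop rotation and is regular at $\delta=0$. Remark~\ref{rem:nogo} shows that the obvious candidate, a symmetric deformation of the first formula, does not exist.

\subsection{Structure of the paper}
Sec.~\ref{sec:prelim} fixes notation. In Sec.~\ref{sec:classical} we construct pipe dreams for the six families, and in Sec.~\ref{sec:grass} we pass to the non-equivariant limit. Sec.~\ref{sec:all} treats arbitrary types.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine Weyl groups}
Let $W$ be the Weyl group of an affine Cartan matrix, with simple reflections $s_0,\dots,s_n$ and simple roots $\alpha_0,\dots,\alpha_n$. To stay close to the numbering of \cite{ST}, we take $n$ as the affine node. Thus $W_0=\langle s_0,\dots,s_{n-1}\rangle$ is the Weyl group of a finite flag variety $G/B$.

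Let $V=\bigoplus\QQ\alpha_i$, and let $\delta\in V$ be the primitive positive null root. A \emph{translation} is an element $\lambda\in W$ acting trivially on $V/\QQ\delta$; we write
\[
\lambda\alpha=\alpha+\langle\lambda,\alpha\rangle\delta .
\]
The translations form a normal subgroup of finite index, isomorphic to $\ZZ^n$ \cite[Ch.~6]{Kac}.

We sometimes enlarge $W$ to $\widetilde W=W\rtimes\Omega$, where $\Omega$ is a group of diagram automorphisms. These permute the simple roots and have length zero. The group $\widetilde W$ acts on points $t\in V^*$ on the right, by $\alpha(tv)=(v\alpha)(t)$. We call $v$ a \emph{right factor} of $w$ if $\ell(w)=\ell(wv^{-1})+\ell(v)$.

\subsection{The Hecke algebra and Schubert classes}
Let $\beta$ be a variable of degree $-1$, and put $[a]=(e^{\beta a}-1)/\beta\in\QQ[a][[\beta]]$. Then $[a]=a$ for $\beta=0$, and
\begin{equation}\label{eq:sum}
[a_1+\dots+a_p]=\sum_{\emptyset\ne E\subset\{1,\dots,p\}}\beta^{|E|-1}\prod_{i\in E}[a_i].
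\end{equation}

The Hecke algebra has a basis $u_w$, $w\in\widetilde W$, and central coefficients. Its relations are $u_vu_w=u_{vw}$ when $\ell(vw)=\ell(v)+\ell(w)$, and $u_{s_i}^2=\beta u_{s_i}$. Each $u_w$ occurs in only finitely many products of two basis elements, so we may allow infinite linear combinations. The product of the letters of a word has the form $\beta^eu_w$; we call $w$ the \emph{shape} and $e$ the \emph{excess} of the word. Put
\[
h_i(a)=1+[a]u_{s_i},\qquad\text{so that}\qquad h_i(a)h_i(b)=h_i(a+b).
\]

\begin{theorem}[\cite{AJS,Bi,Gr,Wi}; see also \cite{LSSK}]\label{thm:subword}
There are unique elements $R_v(t)$, $v\in\widetilde W$, such that $R_{s_i}(t)=h_i(\alpha_i(t))$, $R_\omega(t)=u_\omega$ for $\omega\in\Omega$, and
\begin{equation}\label{eq:cocycle}
R_{vv'}(t)=R_v(t)R_{v'}(tv).
\end{equation}
Write $R_v=\sum_w\psi^w(v)u_w$. For $v,w\in W$, the coefficient $\psi^w(v)$ is the restriction to the fixed point $v$ of the Schubert class of codimension $\ell(w)$ indexed by $w$. This holds in equivariant cohomology for $\beta=0$, and for structure sheaves in equivariant $K$-theory for $\beta=-1$.
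\end{theorem}

The extension from $W$ to $\widetilde W$ is immediate. A class is determined by its restrictions, so we identify the Schubert class with the function $\psi^w$. We have
\begin{equation}\label{eq:product}
\psi^u\psi^v=\sum_w c_{uv}^w\psi^w,
\end{equation}
where $c_{uv}^w\in\Sym(V)[[\beta]]$ is homogeneous of degree $\ell(u)+\ell(v)-\ell(w)$, and setting $t=0$ gives the non-equivariant structure constants \cite{KK}.

We write $\xi^w$ for $\psi^w$ at $\beta=0$. By Theorem~\ref{thm:subword}, $\xi^w(v)=0$ unless $v=w$ or $\ell(v)>\ell(w)$, and $\xi^w(w)$ is a product of real roots. Also $\xi^w(vs_i)=\xi^w(v)$ whenever $\ell(ws_i)>\ell(w)$.

\section{Construction of pipe dreams in the classical affine types}\label{sec:classical}

\subsection{The six families}
Use coordinates $t_1,\dots,t_n,\eps$ on $V^*$, and put $\alpha_j=t_{j+1}-t_j$ for $0<j<n$. Each end $e\in\{0,n\}$ of the Dynkin diagram has type $B$, $C$ or $D$. The type determines the root $\alpha_e$ and a weight $\kappa_e$, which depends on a variable $y$:
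\[
\begin{array}{c|c|c|c}
\text{type of the end}&\alpha_0&\alpha_n&\kappa_e\\ \hline
B&t_1&\eps-t_n&[y]\\
C&2t_1&2\eps-2t_n&[2y]\\
D&t_1+t_2&2\eps-t_{n-1}-t_n&1
\end{array}
\]
Listing the end $0$ first, the families are
\[
CC=C_n^{(1)},\quad BB=D_{n+1}^{(2)},\quad BC=A_{2n}^{(2)},\quad
BD=B_n^{(1)},\quad CD=A_{2n-1}^{(2)},\quad DD=D_n^{(1)}.
\]
We assume $n\ge2$ in the first three, $n\ge3$ in the next two, and $n\ge4$ in the last. In each of them $\delta$ is a positive multiple of $\eps$.

Put $\sigma_j=s_j$ for $0<j<n$. Let $\sigma_0$ replace $t_1$ by $-t_1$, and let $\sigma_n$ replace $t_n$ by $2\eps-t_n$. At an end of type $B$ or $C$ we have $\sigma_e=s_e$. At an end of type $D$, $\sigma_e$ is the diagram automorphism exchanging the two nodes of the fork, and we let $\Omega$ be generated by these automorphisms. The letters $\sigma_i$ and $\sigma_j$ commute in the Hecke algebra when $|i-j|\ge2$.

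For $1\le c\le n$, the element
\begin{equation}\label{eq:tau}
\tau_c=\sigma_{c-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{n-1}\sigma_n\sigma_{n-1}\cdots\sigma_c
\end{equation}
adds $2\eps$ to $t_c$ and fixes the other coordinates. Put $\tau_{-c}=\tau_c^{-1}$, $t_{-c}=-t_c$, $\tau_0=1$ and $t_0=0$. Let
\[
P=\begin{cases}\{\pm1,\dots,\pm n\}&\text{if the end $n$ has type $D$,}\\
\{0,\pm1,\dots,\pm n\}&\text{otherwise.}\end{cases}
\]
A word in the $\sigma_j$ lies in $W$ exactly when each $\sigma_e$ of type $D$ occurs an even number of times. Hence every element of $W$ can be written, for all large even $l$, as
\begin{equation}\label{eq:point}
\tau_{a_1}\cdots\tau_{a_l}v,\qquad a_1,\dots,a_l\in P,\quad v\in W_0.
\end{equation}

\emph{From here until the end of Sec.~\ref{sec:grass} we set $\eps=0$ in all weights}; that is, we forget loop rotation. Put $K_e(y)=1+\kappa_eu_{\sigma_e}$ at an end of type $B$ or $C$, and $K_e(y)=u_{\sigma_e}$ at an end of type $D$. Then $K_e(y)^{-1}=K_e(-y)$, and
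\[
R_{\sigma_0}(t)=K_0(t_1),\qquad R_{\sigma_n}(t)=K_n(-t_n).
\]
Since now $t\tau_a=t$, equation \eqref{eq:cocycle} gives $R_{\tau_av}=R_{\tau_a}R_v$ for all $v$. In particular the $R_{\tau_a}$ commute with each other.

\subsection{Staircases and $\Gamma$-blocks}
We describe the blocks of \cite{ST} by their generating functions. A factor $h_i(a)$ stands for a box that is either unmarked or marked; a marked box has letter $s_i$ and weight $[a]$. Put $A_i(x)=h_{n-1}(x)\cdots h_i(x)$. The lower staircase is
\[
A(z)=A_1(z_1)A_2(z_2)\cdots A_{n-1}(z_{n-1}).
\]
The upper staircase is $A(t)^{-1}$, which is a product of factors $h_i(-t_j)$. According to the type of the end $0$, the $\Gamma$-block is
\[
\Gamma(x)=\begin{cases}
h_{n-1}(x)\cdots h_1(x)\,h_0(x)\,h_1(x)\cdots h_{n-1}(x)&(B),\\
h_{n-1}(x)\cdots h_1(x)\,h_0(x)h_0(x)\,h_1(x)\cdots h_{n-1}(x)&(C),\\
h_{n-1}(x)\cdots h_2(x)\,h_1(x)h_0(x)\,h_2(x)\cdots h_{n-1}(x)&(D).
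\end{cases}
\]
Clearly $\Gamma(0)=1$ and $\Gamma(x)\Gamma(-x)=1$. The next lemma is a form of the known finite-type result \cite{KN}. We include a proof because we reuse it in Sec.~\ref{sec:all}.

\begin{lemma}\label{lem:finite}
The elements $\Gamma(x)$ commute with each other. For $v\in W_0$, let $x_1,\dots,x_k$ be those of $t_1,\dots,t_n$ that occur in $tv$ with a minus sign. Then
\[
R_v(t)=A(t)^{-1}\Gamma(x_1)\cdots\Gamma(x_k)A(tv).
\]
\end{lemma}

\begin{proof}
Fomin and Kirillov \cite{FK1} proved that $A(z)h_j(z_{j+1}-z_j)=A(z\sigma_j)$ for $0<j<n$. Put $\Gamma'(x)=A_1(x)K_0(x)A_1(-x)^{-1}$. Since $K_0$ commutes with $A_i$ for $i\ge2$, we have
\[
A(z)K_0(z_1)=\Gamma'(z_1)A(z\sigma_0).
\]
Apply these two identities along a word in $\sigma_0,\dots,\sigma_{n-1}$ for $v$. By \eqref{eq:cocycle},
\[
A(t)R_v(t)=\Gamma'(x_1)\cdots\Gamma'(x_k)A(tv),
\]
where $x_i$ is the entry whose sign is changed by the $i$-th letter $\sigma_0$. For a shortest word these entries are the ones in the statement. The two words $\sigma_0\sigma_1\sigma_0\sigma_1=\sigma_1\sigma_0\sigma_1\sigma_0$ show that $\Gamma'(t_1)$ and $\Gamma'(t_2)$ commute.

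In types $B$ and $C$ we have $\Gamma'=\Gamma$. In type $D$ we have $\Gamma'=\Gamma u_{\sigma_0}=u_{\sigma_0}\Gamma$, and $k$ is even, so the factors $u_{\sigma_0}$ cancel.
\end{proof}

\subsection{O-blocks}
An O-block has columns $0,1,\dots,n$. Column $0$ is a single box, and every other column has an upper and a lower box:
\[
\boxed{\ \kappa_0\ }\;
\begin{array}{|c|c|c|c|}
\hline
{[y-t_1]}&[y-t_2]&\cdots&[y-t_n]\\ \hline
{[y+t_1]}&[y+t_2]&\cdots&[y+t_n]\\ \hline
\end{array}
\]
One may think of it as a $\Gamma$-block whose two arms have been joined into a ring.

\begin{definition}
Mark some boxes of an O-block. Call a column \emph{occupied} if it has a mark and \emph{double} if it has two. The marking is a \emph{filling} if:
\begin{itemize}
\item a lower box is marked only when the column to its left is occupied;
\item at least one of the columns $1,\dots,n$ is not double;
\item column $e\in\{0,n\}$ is occupied whenever the end $e$ has type $D$.
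\end{itemize}
A mark has the weight shown in the picture, except that a mark immediately to the right of an unoccupied column has weight $[2y]$. The weight $\wt(D)$ of a filling $D$ is the product of the weights of its marks, multiplied by $\kappa_n/[2y]$ if column $n$ is occupied.
\end{definition}

We encode a filling by a pair $(J,I)$. Here $J$ is the set of occupied columns. For each $j$ with $\{j-1,j\}\subset J$, the set $I$ contains $j$ if the upper box of column $j$ is marked, and $-j$ if the lower box is marked; it has no other elements. So $I$ meets $\{\pm j\}$ exactly when $\{j-1,j\}\subset J$, and $|I|<2n$. Putting $\kappa_j=[2y]$ for $0<j<n$, we get
\begin{equation}\label{eq:weight}
\wt(D)=\prod_{j\in J}\kappa_j\prod_{\{j-1,j\}\subset J}\frac1{[2y]}\ \prod_{a\in I}[y-t_a].
\end{equation}

To read a word from $D$, we build words $L_c$ in $\sigma_0,\dots,\sigma_{c-1}$ from the left and words $M_c$ in $\sigma_c,\dots,\sigma_n$ from the right. Let $L_1$ be $\sigma_0$ if $0\in J$ and empty otherwise. Let $M_n$ be $\sigma_n$ if $n\in J$ and empty otherwise. Then put
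\[
L_{j+1}=\begin{cases}
L_j& j\notin J,\\
\sigma_jL_j\sigma_j& j,-j\in I,\\
\sigma_jL_j& j\in I,\ -j\notin I,\\
L_j\sigma_j&\text{otherwise;}
\end{cases}
\qquad
M_{j-1}=\begin{cases}
M_j& j-1\notin J,\\
\sigma_{j-1}M_j\sigma_{j-1}& j,-j\in I,\\
M_j\sigma_{j-1}& j\in I,\ -j\notin I,\\
\sigma_{j-1}M_j&\text{otherwise.}
\end{cases}
\]
Now cut the ring at a column $c\ge1$ that is not double. The \emph{word} of $D$ is $M_cL_c$ if $c\in I$, and $L_cM_c$ otherwise. Let $u(D)$ be its product in the Hecke algebra.

\begin{lemma}\label{lem:cut}
The element $u(D)$ does not depend on the cut.
\end{lemma}

\begin{proof}
We identify words with their products. Let $c<d$ be two cuts with only double columns between them. If $d=c+1$ and $c\notin J$, put $N=1$. Otherwise put
\[
N=\sigma_{d-1}\cdots\sigma_c\cdots\sigma_{d-1}=\sigma_c\cdots\sigma_{d-1}\cdots\sigma_c ;
\]
the two words agree by the braid relations of type $A$.

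The word $L_c$ commutes with $\sigma_j$ for $j>c$, and $M_d$ commutes with $\sigma_j$ for $j<d-1$. So $L_d=NL_c$ if $c\in I$, and $L_d=L_cN$ otherwise. Likewise $M_c=M_dN$ if $d\in I$, and $M_c=NM_d$ otherwise. Both cuts therefore give a product of $L_c$, $N$ and $M_d$ in which $N$ precedes $L_c$ exactly when $c\in I$, and $M_d$ precedes $N$ exactly when $d\in I$. Since $L_c$ and $M_d$ commute, these conditions determine the product.
\end{proof}

The generating function of the O-block is
\[
T(y)=\sum_D\wt(D)\,u(D).
\]

\begin{proposition}\label{prop:T}
We have $T(t_a)=R_{\tau_a}(t)$ for all $a\in P$. Moreover, $T(y)T(y')=T(y')T(y)$.
\end{proposition}

\begin{proof}
Put $\Lc_1=K_0(y)$, $\Mc_n=K_n(y)$, and
\[
\Lc_{j+1}=h_j(y-t_j)\,\Lc_j\,h_j(y+t_j),\qquad
\Mc_{j-1}=h_{j-1}(y+t_j)\,\Mc_j\,h_{j-1}(y-t_j).
\]
Replacing $y$ by $-y$ inverts each of these elements. Applying \eqref{eq:cocycle} to the word \eqref{eq:tau} gives the first of the following equalities, and inverting it gives the second:
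\begin{equation}\label{eq:LM}
R_{\tau_c}=\Lc_c\Mc_c\big|_{y=t_c},\qquad R_{\tau_{-c}}=\Mc_c\Lc_c\big|_{y=-t_c}.
\end{equation}

By a \emph{left half} we mean a pair $(J,I)$ as above on the columns $0,\dots,c-1$. By a \emph{right half} we mean such a pair on the columns $c,\dots,n$. In both cases $\pm c\notin I$, the condition at an end of type $D$ is imposed, and there is no bound on $|I|$. The weight of a half is given by \eqref{eq:weight}.

We claim that $\Lc_c$ is the weighted sum of the words $L_c$ over all left halves. This holds for $c=1$. Consider a term of $\Lc_j$, and pass to $\Lc_{j+1}$.
\begin{itemize}
\item If $j-1\notin J$, the term commutes with $\sigma_j$. The two new factors merge into $1+[2y]u_{\sigma_j}$, which accounts for the choices $j\notin J$ and $j\in J$.
\item If $j-1\in J$, we obtain four terms. They account for $j\notin J$ and for the three nonempty choices of $I\cap\{\pm j\}$. The weights agree with \eqref{eq:weight} because $\kappa_j/[2y]=1$.
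\end{itemize}
This proves the claim. The same argument shows that $\Mc_c$ is the weighted sum of the words $M_c$ over all right halves.

Fix a left half and a right half, and consider the fillings that restrict to them. If one of the columns $c-1$, $c$ is unoccupied, there is exactly one such filling. Its weight is the product of the two weights, and $L_c$ commutes with $M_c$.

If both columns are occupied, we must choose a nonempty set $I\cap\{\pm c\}$. At $y=t_c$, every choice containing $c$ has weight zero. The choice $\{-c\}$ gives a filling with the extra factor $[y+t_c]/[2y]=1$, and cutting it at $c$ gives the word $L_cM_c$. At $y=-t_c$, only the choice $\{c\}$ survives, with extra factor $1$ and word $M_cL_c$. By Lemma~\ref{lem:cut} and \eqref{eq:LM}, we conclude that $T(t_{\pm c})=R_{\tau_{\pm c}}$.

Next let $J\ne\emptyset$, and call the maximal intervals of $\{0,\dots,n\}\setminus J$ \emph{gaps}. Suppose that $p$ gaps contain neither $0$ nor $n$, and that $q$ gaps contain one of them. Then \eqref{eq:weight} becomes
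\begin{equation}\label{eq:gaps}
\wt(D)=\frac{\kappa_0\kappa_n}{[2y]}\cdot\Bigl([2y]^p\prod_{e\in\{0,n\}\setminus J}\frac{[2y]}{\kappa_e}\ \prod_{a\in I}[y-t_a]\Bigr).
\end{equation}
Put $Y=[y]$. Then $[2y]=Y(2+\beta Y)$, and each $[y-t_a]$ has degree one in $Y$. An end $e\notin J$ is not of type $D$, so $[2y]/\kappa_e$ is $1$ or $2+\beta Y$. Hence the expression in parentheses is a polynomial in $Y$ of degree at most $2p+q+|I|$. This is less than $2n$, because $|I|<2n$ and $|I|\le2(n-2p-q)$.

If $0\in P$, no end has type $D$, so $\kappa_0\kappa_n/[2y]$ vanishes at $y=0$. Only the empty filling survives there, and $T(0)=1=R_{\tau_0}$.

Finally, apply Lagrange interpolation to the polynomials in \eqref{eq:gaps} at the $2n$ points $Y=[\pm t_c]$. It expresses $T(y)$ as a linear combination of $1$ and the $R_{\tau_{\pm c}}$, with scalar coefficients in a field of fractions. These elements commute, so $T(y)$ and $T(y')$ commute.
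\end{proof}

\subsection{Schubert classes as sums over pipe dreams}
Let $l\ge0$ be even. From top to bottom, the \emph{base} consists of:
\begin{itemize}
\item $l$ O-blocks, with variables $y_1,\dots,y_l$;
\item the upper staircase;
\item $\Gamma$-blocks, with variables $\dots,x_2,x_1$;
\item the lower staircase.
\end{itemize}
An \emph{affine pipe dream} $D$ consists of a filling of each O-block and finitely many marks in the other blocks. Its word is the concatenation of the words of the blocks, and $\wt(D)$ is the product of their weights. Its shape and its excess $e(D)$ are those of its word. For $w\in W$ put
\[
\Gf_w^{[l]}(t,x,y,z)=\sum_{D\text{ of shape }w}\beta^{e(D)}\wt(D).
\]
By \eqref{eq:gaps}, a denominator can occur only in the families $BB$, $BD$ and $DD$, and only for a filling with all columns occupied. It is $2+\beta[y]$ in the first two families and $[2y]$ in the third.

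\begin{theorem}\label{thm:classical}
In each of the six families, and for every $w\in W$, the function $\Gf_w^{[l]}$ is symmetric in $x$ and in $y$, and it represents the Schubert class of $w$ in the following sense. For any $a_1,\dots,a_l\in P$ and $v\in W_0$, substitute $y_j=t_{a_j}$ and $z=tv$, and let $x$ be the list from Lemma~\ref{lem:finite} followed by zeros. Then
\[
\Gf_w^{[l]}(t,x,y,z)=\psi^w(\tau_{a_1}\cdots\tau_{a_l}v).
\]
Moreover, $\Gf_w^{[l+2]}$ becomes $\Gf_w^{[l]}$ at $(y_{l+1},y_{l+2})=(t_1,-t_1)$.
\end{theorem}

\begin{proof}
By definition,
\begin{equation}\label{eq:gen}
\sum_w\Gf_w^{[l]}u_w=T(y_1)\cdots T(y_l)\cdot A(t)^{-1}\cdots\Gamma(x_2)\Gamma(x_1)A(z).
\end{equation}
The two symmetries follow from Lemma~\ref{lem:finite} and Proposition~\ref{prop:T}. By the same two results, the substitution turns the right-hand side into
\[
R_{\tau_{a_1}}\cdots R_{\tau_{a_l}}R_v=R_{\tau_{a_1}\cdots\tau_{a_l}v}.
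\]
The last assertion holds because $T(t_1)T(-t_1)=R_{\tau_1}R_{\tau_{-1}}=1$.
\end{proof}

By \eqref{eq:point}, every fixed point is reached as $l$ grows. For $l=0$ and $\beta=0$, the sum runs over the reduced double signed pipe dreams of \cite{ST}.

\begin{example}
Take type $C_2^{(1)}$, $\beta=0$ and $w=s_2s_1$. If both letters lie in the $j$-th O-block, the weight is $2y_j(y_j-t_2)$. If they lie in two O-blocks $i<j$, it is $4y_iy_j$. Otherwise $s_1$ lies in a staircase or a $\Gamma$-block. With $p_k$ denoting the power sums, the total is
\[
\Gf^{[l]}_{s_2s_1}=2p_1(y)\bigl(p_1(y)+2p_1(x)+z_1-t_1-t_2\bigr).
\]
At the fixed point $w$ we have $p_1(y)=-t_2$, $p_1(x)=t_2$ and $z_1=-t_2$. The value is $2t_2(t_1+t_2)=\alpha_2\cdot s_2\alpha_1$, as expected.
\end{example}

\section{Grassmannian elements and the non-equivariant limit}\label{sec:grass}

Restriction to fixed points loses information at $t=0$, so this limit needs a separate argument.

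Let $S=\QQ[t_1,\dots,t_n]$. Let $\Qc$ be the $S$-algebra of functions on $P$ generated by $y\colon a\mapsto t_a$ and, in the family $DD$ only, by $\eta=t_1\cdots t_n/y$. It is a free $S$-module with basis
\begin{equation}\label{eq:basis}
1,y,\dots,y^{|P|-1},\qquad\text{or}\qquad 1,y,\dots,y^{2n-2},\eta\quad\text{in the family $DD$}.
\end{equation}
Independence follows from the Vandermonde determinant. To see that the second list spans, divide the relation $\prod_i(y^2-t_i^2)=0$ by $y$ and by $y^2$. So $\overline\Qc=\Qc/(t_1,\dots,t_n)$ is
\[
\QQ[y]/(y^{|P|}),\qquad\text{or}\qquad \QQ[y,\eta]/\bigl(y\eta,\ y^{2n-2}+(-1)^n\eta^2\bigr).
\]
The weight of every filling lies in $\Qc[[\beta]]$. Indeed, a pole at $y=0$ occurs only in the family $DD$ with all columns occupied, and then the value of $\prod_{a\in I}[y-t_a]$ at $y=0$ is divisible by $t_1\cdots t_n$.

Let $H=H_T^*(G/B,\QQ)$. It is the $S$-algebra of functions on $W_0$ generated by the coordinates $z_i$ of $tv$, and it is free with basis $\xi^v$, $v\in W_0$. Since $\Gamma(x)\Gamma(-x)=1$, the function $\Gf_w^{[l]}$ depends on $x$ only through the odd power sums. These specialize to $p_k(x)=\frac12(p_k(t)-p_k(z))\in H$. Thus $\Gf_w^{[l]}$ defines an element of $(\Qc^{\otimes l}\otimes_SH)[[\beta]]$, and setting $t=0$ gives an element
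\[
\overline\Gf_w\in\bigl(\overline\Qc^{\otimes l}\otimes H^*(G/B,\QQ)\bigr)[[\beta]].
\]

\begin{theorem}\label{thm:indep}
The elements $\overline\Gf_w$ multiply with the non-equivariant Schubert structure constants of the affine flag variety. Those with $\ell(w)\le l$ are linearly independent, even modulo $\beta$.
\end{theorem}

\begin{proof}
The modules $\Qc$ and $H$ are free, so $\Qc^{\otimes l}\otimes_SH$ embeds in the ring of functions on $P^l\times W_0$. By Theorem~\ref{thm:classical}, the images of the $\Gf^{[l]}_w$ satisfy \eqref{eq:product}. Setting $t=0$ proves the first assertion. From now on $\beta=0$.

\emph{Step 1: the Grassmannian shapes.}
Call $w\in\widetilde W$ \emph{Grassmannian} if $w\alpha_i>0$ for all $i<n$. Each coset $wW_0$ contains exactly one such element, and a right factor of a Grassmannian element is Grassmannian.

Put $\theta=\sigma_0\sigma_n$ in the family $DD$, and $\theta=\sigma_n$ otherwise. This involution has length $1$ if $0\in P$ and length $0$ otherwise. It permutes $\alpha_0,\dots,\alpha_{n-2}$, so it normalizes $W_1=\langle s_0,\dots,s_{n-2}\rangle$. The root $\theta\alpha_{n-1}$ involves $\alpha_n$, so it stays positive under $W_0$. Hence the Grassmannian elements of $W_0\theta W_0$ are the $2n$ elements $u\theta$, where $u\in W_0$ is minimal in $uW_1$.

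Let $\Rc$ consist of these elements, together with $1$ if $0\in P$. The lengths of the elements $u$ are $0,\dots,2n-1$ in types $B$ and $C$. In type $D$ they are $0,\dots,2n-2$, with $n-1$ occurring twice. So the lengths of the elements of $\Rc$ are exactly the degrees of the basis \eqref{eq:basis}.

The shape of any filling lies in $\Rc W_0$, and so does each $\tau_a$. The cosets $\tau_aW_0$, $a\in P$, are distinct, so they are precisely the cosets $\rho W_0$, $\rho\in\Rc$.

\emph{Step 2: a basis of $\Qc$.}
For $\rho\in\Rc$, let $f_\rho\in\Qc$ be the coefficient of $u_\rho$ in $T(y)$. By Proposition~\ref{prop:T},
\[
f_\rho(a)=\xi^\rho(\tau_a)=\xi^\rho(\rho'),\qquad\text{where $\rho'\in\Rc\cap\tau_aW_0$.}
\]
This matrix is triangular, and its diagonal entries are nonzero at $\eps=0$. So the $f_\rho$ are linearly independent. They are homogeneous of the same degrees as the basis \eqref{eq:basis}, so the transition determinant is a nonzero constant. Thus the $f_\rho$ form a basis of $\Qc$, and their images form a basis of $\overline\Qc$.

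\emph{Step 3: the longest right factor.}
We claim that a Grassmannian element $w$ has a unique longest right factor $\rho(w)\in\Rc$, that $w'=w\rho(w)^{-1}$ is Grassmannian, and that $\ell(w')<\ell(w)$ unless $\ell(w)=0$.

If $\ell(\theta)=1$ and $w=1$, take $\rho(w)=1$. In all other cases $\theta$ is a right factor of $w$. Write $w\theta=w'u$ with $w'$ Grassmannian and $u\in W_0$, and put $\rho(w)=u\theta$. This is a right factor of $w$, hence Grassmannian, hence in $\Rc$. If $u_1\theta\in\Rc$ is another right factor of $w$, then $u_1$ is a right factor of $w'u$, and therefore of $u$. Finally, if $\ell(u\theta)=0$, then $w\theta$ is Grassmannian and $\theta\alpha_{n-1}=\alpha_n$. In that case $w\alpha_n>0$, so $\ell(w)=0$. The claim follows.

\emph{Step 4: induction on the number of blocks.}
For any $l\ge0$, even or odd, let $F_w^{[l]}\in\overline\Qc^{\otimes l}$ be the coefficient of $u_w$ in $T(y_1)\cdots T(y_l)$. We show that the $F_w^{[l]}$ are linearly independent for Grassmannian $w\in W\theta^l$ with $\ell(w)\le l$. For $l=0$ the only such element is $w=1$, and $F_1^{[0]}=1$. For $l>0$, Step~1 gives
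\[
F_w^{[l]}=\sum_\rho F^{[l-1]}_{w\rho^{-1}}\otimes f_\rho,
\]
summed over the right factors $\rho\in\Rc$ of $w$. Suppose $\sum c_wF_w^{[l]}=0$ is a nontrivial relation. Choose $\rho$ of maximal length among the $\rho(w)$ with $c_w\ne0$. By Steps~2 and~3, taking the coefficient of $f_\rho$ gives
\[
\sum_{\rho(w)=\rho}c_wF_{w'}^{[l-1]}=0,
\]
which contradicts the induction hypothesis.

Now let $l$ be even, and write $w\in W$ as $w'w''$ with $w'$ Grassmannian and $w''\in W_0$. By \eqref{eq:gen} and Lemma~\ref{lem:finite}, $\overline\Gf_w$ equals $F_{w'}^{[l]}\otimes\xi^{w''}$ plus terms involving $\xi^v$ with $\ell(v)<\ell(w'')$. In a nontrivial relation among the $\overline\Gf_w$ with $\ell(w)\le l$, take the coefficient of $\xi^{w''}$ for a longest $w''$ that occurs. This gives a nontrivial relation among the $F_{w'}^{[l]}$, which is impossible.
\end{proof}

\begin{remark}
At $t=0$ and $\beta=0$, formula \eqref{eq:gaps} gives a power of $y$ multiplied by $2^{p+1}$ in type $C_n^{(1)}$ and by $2^{p+q-1}$ in type $B_n^{(1)}$. These are the powers of $2$ that appear in \cite{LSSC} and \cite{Pon}. In type $D_n^{(1)}$ the second rule holds with one exception: a filling with no gaps and no double columns has weight $(y^{n-1}\pm\eta)/2$. The class $\eta$ is absent from Pon's approximate model.
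\end{remark}

\section{Pipe dreams in arbitrary type}\label{sec:all}

In this section $W$ is any affine Weyl group, twisted or not, and $\delta$ is no longer set to zero.

\subsection{Packed pipe dreams}
Fix linearly independent translations $\lambda_1,\dots,\lambda_n\in W$ lying in one closed Weyl chamber. This means that no root $\gamma$ has $\langle\lambda_i,\gamma\rangle>0>\langle\lambda_j,\gamma\rangle$. Suitable multiples of the fundamental coweights will do.

Choose a reduced word $s_{j_1}\cdots s_{j_p}$ for each $\lambda_i$. A \emph{block of kind $i$} is a row of $p$ boxes. Its $q$-th box $b$ carries the letter $s_{j_q}$ and the positive root
\[
\gamma_b=s_{j_1}\cdots s_{j_{q-1}}\alpha_{j_q}.
\]
Since $\lambda_i^{-1}\gamma_b$ is negative, $\langle\lambda_i,\gamma_b\rangle>0$. Hence all the $\langle\lambda_j,\gamma_b\rangle$ are nonnegative integers. For $k\in\ZZ_{\ge0}^n$, the base $B(k)$ consists of $k_1$ blocks of kind $1$, followed by $k_2$ blocks of kind $2$, and so on.

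\begin{definition}
A \emph{tagged pipe dream} $D$ consists of a base $B(k)$, a set of marked boxes, and a nonempty set of \emph{tags} for each marked box $b$. A tag of $b$ is one of the following:
\begin{itemize}
\item the block containing $b$, with weight $[\gamma_b(t)]$;
\item an earlier block, with weight $[\langle\lambda_j,\gamma_b\rangle\delta]$, where $j$ is the kind of that block.
\end{itemize}
We write $k(D)=k$, and $|D|$ for the total number of tags of all marked boxes. The shape $w$ of $D$ is the shape of the word formed by the marked boxes. The weight $\wt(D)$ is $\beta^{|D|-\ell(w)}$ times the product of the weights of the tags. We call $D$ \emph{packed} if every block contains a mark or is used as a tag.
\end{definition}

A packed pipe dream has at most $2|D|$ blocks. So for a given shape, only finitely many packed pipe dreams contribute to each power of $\beta$.

Consider pairs $(t,z)\in V^*\times V^*$ with $\delta(t)=\delta(z)\ne0$, and denote this common value by $\delta$. Let $\Ac$ be the ring of polynomials in $t$, $z$ and $\delta^{-1}$ on this set. Define $m_1,\dots,m_n\in\Ac$ by
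\[
\alpha(z)-\alpha(t)=\delta\sum_{i=1}^nm_i\langle\lambda_i,\alpha\rangle\qquad\text{for all }\alpha\in V.
\]
Then $\Ac$ is the polynomial ring in $m_1,\dots,m_n$ over $\Sym(V)[\delta^{-1}]$. For an integer vector $m$, write $\lambda^m=\lambda_1^{m_1}\cdots\lambda_n^{m_n}$; the point $z=t\lambda^m$ has coordinates $m$. In particular, for any $N>0$, an element of $\Ac[[\beta]]$ that vanishes at all pairs $(t,t\lambda^{m})$ with $m\in N\ZZ_{\ge0}^n$ is zero. We refer to this as \emph{density}.

\subsection{The formula}

\begin{theorem}\label{thm:all}
In every affine type and for every $w\in W$, the sum
\[
\Kf_w(t,z)=\sum_{\substack{D\text{ packed}\\ \text{of shape }w}}\wt(D)\prod_{i=1}^n\binom{m_i}{k_i(D)}
\]
is the unique element of $\Ac[[\beta]]$ such that $\Kf_w(t,tv)=\psi^w(v)$ for all $v\in W$.
\end{theorem}

When $v$ is not a translation, the values of the $m_i$ at $z=tv$ are rational functions of $t$, so the binomial coefficients no longer count anything. The main point of the theorem is that the formula still holds at these fixed points.

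\begin{proof}
Uniqueness follows from density. Put $\Kf(t,z)=\sum_w\Kf_w(t,z)u_w$. We must show that $\Kf(t,tv)=R_v(t)$.

\emph{Step 1: $v=\lambda^m$ with $m\in\ZZ_{\ge0}^n$.}
By \eqref{eq:cocycle}, $R_v(t)$ is a product of factors $h_j$, one for each box $b$ of $B(m)$. The argument of this factor is the image of $\gamma_b$ under the translations of all earlier blocks, namely
\[
\gamma_b+\sum_{\text{earlier blocks}}\langle\lambda_{\text{kind}},\gamma_b\rangle\delta .
\]
Expanding the product and using \eqref{eq:sum}, we see that $\psi^w(v)$ is the sum of the weights of all tagged pipe dreams of shape $w$ on $B(m)$.

Delete every block that has no mark and is not used as a tag. This preserves the shape and the weight, and it leaves a packed pipe dream. A given packed pipe dream $D$ arises in exactly $\prod_i\binom{m_i}{k_i(D)}$ ways. Hence $\Kf(t,t\lambda^m)=R_{\lambda^m}(t)$. In particular $\Kf(t,t)=1$.

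\emph{Step 2: composition.}
We have
\begin{equation}\label{eq:cauchy}
\Kf(t,t')\,\Kf(t',z)=\Kf(t,z).
\end{equation}
Indeed, for $t'=t\lambda^m$ and $z=t'\lambda^{m'}$ with $m,m'\in\ZZ^n_{\ge0}$, this follows from Step~1 and \eqref{eq:cocycle}. The coefficient of each $\beta^ju_w$ on either side is a polynomial in $m$ and $m'$, so the identity holds in general.

Let $\lambda$ belong to the group generated by the $\lambda_i$, and choose $m,m'\in\ZZ_{\ge0}^n$ with $\lambda\lambda^{m'}=\lambda^m$. By \eqref{eq:cauchy} and Step~1,
\[
\Kf(t,t\lambda)R_{\lambda^{m'}}(t\lambda)=R_{\lambda^m}(t)=R_\lambda(t)R_{\lambda^{m'}}(t\lambda).
\]
The elements $R_v$ are invertible, so $\Kf(t,t\lambda)=R_\lambda(t)$.

\emph{Step 3: simple reflections.}
Choose $N>0$ such that the $N$-th power of every translation lies in the group generated by the $\lambda_i$. These powers form a normal subgroup of $W$. Let $\lambda$ belong to it, let $s=s_i$, and put $z=t\lambda$. Then $zs=ts\cdot s\lambda s$. By Step~2 and \eqref{eq:cocycle}, both sides of
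\begin{equation}\label{eq:cov}
h_i(\alpha_i(t))\,\Kf(ts,zs)=\Kf(t,z)\,h_i(\alpha_i(z))
\end{equation}
equal $R_{\lambda s}(t)$. By density, \eqref{eq:cov} holds for all pairs $(t,z)$.

Given $(t,z)$, choose $t'$ with $\alpha_i(t')=0$ and $\delta(t')=\delta$. This is possible because $\alpha_i$ and $\delta$ are linearly independent. Then $t's=t'$, and \eqref{eq:cov} for the pair $(t',z)$ reads $\Kf(t',zs)=\Kf(t',z)h_i(\alpha_i(z))$. Multiplying on the left by $\Kf(t,t')$ and using \eqref{eq:cauchy}, we obtain
\begin{equation}\label{eq:right}
\Kf(t,zs_i)=\Kf(t,z)\,h_i(\alpha_i(z)).
\end{equation}
Together with $\Kf(t,t)=1$, this gives $\Kf(t,tv)=R_v(t)$ by induction on $\ell(v)$.
\end{proof}

Let $\Sf_w\in\Ac$ be the value of $\Kf_w$ at $\beta=0$. It is a finite sum over pipe dreams with a reduced word, one tag for each mark, and at most $2\ell(w)$ blocks. In the basis $\prod_i\binom{m_i}{k_i}$, its coefficients are polynomials in the simple roots with nonnegative integer coefficients. These polynomials satisfy the usual identities exactly, without passing to a quotient ring.

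\begin{corollary}\label{cor:identities}
We have $\Kf_u\Kf_v=\sum_wc_{uv}^w\Kf_w$. For $0\le i\le n$,
\[
\frac{\Sf_w(t,zs_i)-\Sf_w(t,z)}{\alpha_i(z)}=\begin{cases}\Sf_{ws_i}&\ell(ws_i)<\ell(w),\\0&\text{otherwise,}\end{cases}
\]
\[
\frac{\Sf_w(t,z)-\Sf_w(ts_i,z)}{\alpha_i(t)}=\begin{cases}\Sf_{s_iw}&\ell(s_iw)<\ell(w),\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
The product formula follows from \eqref{eq:product} by density. The first recursion is \eqref{eq:right} at $\beta=0$. The second follows in the same way from
\[
\Kf(ts_i,z)=\Kf(ts_i,t)\Kf(t,z)=h_i(-\alpha_i(t))\Kf(t,z).\qedhere
\]
\end{proof}

\subsection{Finite types}
Let $G$ be a simple group of any type, and let $W$ be its untwisted affine Weyl group. Use $\delta$ and the $\alpha_i(t)$, $\alpha_i(z)$ with $i<n$ as coordinates.

\begin{corollary}\label{cor:finite}
For $w\in W_0$, the sum in Theorem~\ref{thm:all} with $\delta=1$ represents the Schubert class of $w$ in the equivariant connective $K$-theory of $G/B$. So does the coefficient of $\delta^0$ in that sum. For $\beta=0$, this coefficient is a homogeneous polynomial of degree $\ell(w)$, and these polynomials satisfy both recursions of Corollary~\ref{cor:identities} for $i<n$.
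\end{corollary}

\begin{proof}
The subword formula holds for $G/B$ as well, so for $v,w\in W_0$ the value $\psi^w(v)$ is the restriction of the Schubert class of $G/B$. In the chosen coordinates, $\delta$ occurs neither in this value, nor in the substitution $z=tv$, nor in the divided differences with $i<n$. So in Theorem~\ref{thm:all} and in the recursions we may set $\delta=1$ or take the coefficient of $\delta^0$. Homogeneity holds because each $m_i$ has degree zero.
\end{proof}

\begin{example}
In type $A_1^{(1)}$ take $\lambda_1=s_0s_1$, so that $\langle\lambda_1,\alpha_0\rangle=2$. For $\beta=0$ there are two packed pipe dreams of shape $s_0$, with one and two blocks. Writing $\alpha_0(t)=2t_1$ and $\alpha_0(z)=2z_1$, we have $m_1=(z_1-t_1)/\delta$ and
\[
\Sf_{s_0}=2t_1\binom{m_1}1+2\delta\binom{m_1}2=\frac{z_1^2-t_1^2}{\delta}+t_1-z_1 .
\]
In type $G_2^{(1)}$, with $\delta=3\alpha_0+2\alpha_1+\alpha_2$, one can use the two blocks $s_2s_1s_0s_1s_0s_1$ and $(s_2s_1s_0s_1s_0)^2$.
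\end{example}

\subsection{Relation to the classical construction}
We end by comparing the two formulas in type $C_n^{(1)}$, where $\delta=2\eps$. Let $\beta=0$.

\begin{proposition}
For $w\in W_0$, the polynomial $\Sf_w(t,z)$ is obtained from the double Schubert polynomial $\Gf_w^{[0]}$ of type $C$ by the substitution
\[
p_k(x)=\frac{\delta^k}{k+1}\sum_{i=1}^n\bigl(B_{k+1}(z_i/\delta)-B_{k+1}(t_i/\delta)\bigr)\qquad(k\text{ odd}),
\]
where $B_{k+1}$ is the Bernoulli polynomial.
\end{proposition}

\begin{proof}
Apply the algebra homomorphism that sends $u_{s_n}$ to $0$, and repeat the proof of Lemma~\ref{lem:finite} along the word \eqref{eq:tau} for each factor of $v=\tau_1^{r_1}\cdots\tau_n^{r_n}$, where $r_i\ge0$. A letter $\sigma_n$ now contributes the factor $1$. It changes only the last coordinate, on which $A$ does not depend. So $\xi^w(v)$ is the value of $\Gf_w^{[0]}$ at $z=tv$ and $x=\{t_i+j\delta: 0\le j<r_i\}$. The power sums of this list are given by the displayed formula, and density completes the proof.
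\end{proof}

The coefficient of $\delta^0$ in this substitution is $\frac12(p_k(t)-p_k(z))$. At $t=0$ it is the substitution of Billey and Haiman.

\begin{remark}\label{rem:nogo}
With loop rotation, the root attached to the letter $s_n$ in $\tau_a$ is $2(t_a+\eps)$, so the natural value of $y$ becomes $t_a+\eps$. The factorizations $1=\tau_a\tau_{-a}$ then give the points $(y_1,y_2)=(t_a+\eps,-t_a-\eps)$, $a\ne0$. A representative of $\xi^w$ with $w\ne1$ would have to vanish at these points.

Let $w=\tau_1^2$, which has length $4n$, and let $F(y_1,y_2)$ be the coefficient of $u_w$ in $T(y_1)T(y_2)$. We claim that no polynomial in $y_1,y_2,t,\eps$ is symmetric in $y_1,y_2$, vanishes at these points, and equals $F$ at $\eps=0$. Indeed, on the line $(y,-y)$ such a polynomial is even in $y$, so it vanishes at all $4n$ points $y=\pm t_i\pm\eps$. Hence $\prod_i(y^2-t_i^2)^2$ divides $F(y,-y)$. A filling has at most $2n$ marks, so each pair of fillings contributing to $F$ has exactly $2n$ marks in each block. Therefore $F(y,-y)$ has degree $4n$ in $y$, with a positive constant as leading coefficient. It must then be a nonzero multiple of $\prod_i(y^2-t_i^2)^2$, which contradicts $T(0)=1$.
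\end{remark}

\end{document}
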